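\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\eb{\mathbf{e}}
\def\Pc{\mathcal{P}}
\def\Qc{\mathcal{Q}}
\def\Sc{\mathcal{S}}
\def\Fc{\mathcal{F}}
\def\Oc{\mathcal{O}}
\def\PQ{\nabla^{\rm PQ}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\conv}{conv}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{PQ-type adjacency polytopes beyond join graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A20, 05C31, 52B20}
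\keywords{adjacency polytope, $h^*$-polynomial, interior polynomial, perfectly matchable set, log-concavity, outerplanar graph}

\begin{abstract}
The normalized volume of the PQ-type adjacency polytope $\PQ_G$ bounds the number of solutions of the power-flow equations on a graph $G$.
When $G$ is a join, Ohsugi and Tsuchiya expressed the $h^*$-polynomial of $\PQ_G$ by means of perfectly matchable sets.
We remove the join hypothesis.
For every connected graph we give a closed formula in terms of independence numbers, and a subtraction-free formula in terms of perfectly matchable sets.
It follows that the Ohsugi--Tsuchiya decomposition remains valid when the join is only an induced subgraph of $G$.
We also show that the $h^*$-polynomial is always log-concave, and we prove the conjecture of Davis and Chen on the normalized volume for outerplanar graphs.
\end{abstract}

\maketitle

\section{Introduction}

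Let $\Pc\subset\RR^n$ be a \textit{lattice polytope}, that is, the convex hull of finitely many points of $\ZZ^n$.
The numbers of lattice points in its dilates are encoded by the \textit{$h^*$-polynomial} $h^*(\Pc,x)$, whose value at $x=1$ is the \textit{normalized volume} $\Vol(\Pc)$.

To a simple graph $G$ on $[n]=\{1,\dots,n\}$ one attaches the \textit{PQ-type adjacency polytope}
\[
\PQ_G=\conv\{(\eb_i,\eb_j)\in\RR^{2n} : i=j \mbox{ or } \{i,j\}\in E(G)\}.
\]
Its normalized volume bounds the number of nontrivial isolated solutions of the algebraic power-flow equations on $G$ \cite{CM}.
For a bipartite graph $H$, let $\Qc_H=\conv\{\eb_v+\eb_w:\{v,w\}\in E(H)\}$ be its \textit{root polytope}.
Then $\PQ_G$ is identified with $\Qc_{D(G)}$, where $D(G)$ is the bipartite graph on $[n]\sqcup\{\overline{1},\dots,\overline{n}\}$ in which $i$ and $\overline{j}$ are adjacent if $i=j$ or $\{i,j\}\in E(G)$.
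K\'alm\'an and Postnikov \cite{KP} showed that, for connected $H$, the polynomial $h^*(\Qc_H,x)$ is the interior polynomial of $H$, which counts hypertrees by activity.

More explicit results are known for special graphs.
Davis and Chen \cite{DC} found a product formula for $\Vol(\PQ_G)$ for a class of outerplanar graphs, and conjectured it for all outerplanar graphs.
Davis, Jakovleski and Pan \cite{DJP} treated several modifications of complete graphs.
Ohsugi and Tsuchiya considered the \textit{join} $G=G_1+\dots+G_s$ of disjoint graphs with $m_1,\dots,m_s$ vertices, in which any two vertices from different $G_i$ are adjacent.
With $m=\sum_i m_i$, their main theorem \cite[Theorem~1.1]{OT} states that
\begin{equation}\label{eq:OT}
h^*(\PQ_G,x)=\sum_{i=1}^s h^*(\PQ_{G_i+K_{m-m_i}},x)-(s-1)\sum_{k=0}^{m-1}\binom{m-1}{k}^2x^k,
\end{equation}
and that the $i$-th summand enumerates the perfectly matchable sets of $D(G_i+K_{m-m_i-1})$.
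The latter description comes from \cite{OTint} and needs a vertex adjacent to all others.
Perfectly matchable sets and the corresponding root polytopes have been studied further in \cite{DK,DHLTW,Tha}.
For general bipartite graphs, Kato \cite{Kato} obtained a recursion for the interior polynomial by deletion of vertices.

Our main result applies to every connected graph.
Let $H$ be a connected bipartite graph on $V$.
For $U\subset V$, write $\alpha_H(U)$ and $\nu_H(U)$ for the independence number and the matching number of the induced subgraph $H[U]$.
The set $U$ is \textit{perfectly matchable} if $H[U]$ has a perfect matching, and $\PM(H)$ is the family of such sets, including $\emptyset$.
Fix a \textit{connected order} on $V$, by which we mean a total order in which every vertex but the smallest has a smaller neighbor.
A vertex $v\in V$ is \textit{active} for $U\in\PM(H)$ if there is no $w<v$ such that the symmetric difference $U\triangle\{v,w\}$ belongs to $\PM(H)$. Put
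\[
\PM_<(H)=\{U\in\PM(H): \mbox{no vertex of $U$ is active for $U$}\}.
\]

\begin{Theorem}\label{thm:main}
Let $G$ be a connected graph, let $H=D(G)$, and fix a connected order on the vertex set $V$ of $H$. Then
\begin{align}
h^*(\PQ_G,x)&=\frac{1}{1-x}\sum_{U\subset V}(-1)^{|U|}x^{\alpha_H(U)} \label{eq:alpha}\\
&=\sum_{U\in\PM_<(H)}x^{|U|/2}. \label{eq:pm}
\end{align}
In particular,
\[
\Vol(\PQ_G)=\sum_{U\subset V}(-1)^{|U|}\nu_H(U)=|\PM_<(H)|.
\]
The same formulas hold for the root polytope $\Qc_H$ of any connected bipartite graph $H$ with at least one edge.
\end{Theorem}

If $G$ has a vertex adjacent to all others, then \eqref{eq:pm} reduces to the description used in \cite{OT} (Example~\ref{ex:cone}).
Formula \eqref{eq:alpha} shows that the decomposition \eqref{eq:OT} can be applied inside any larger graph.
If $G'$ is a graph on a subset $W$ of the vertices of $G$, let $G\langle G'\rangle$ be the graph obtained from $G$ by replacing $G[W]$ with $G'$ and keeping all other edges.

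\begin{Theorem}\label{thm:join}
Let $G$ be a connected graph containing $G_1+\dots+G_s$ as an induced subgraph, where $G_i$ has $m_i$ vertices, and let $m=\sum_i m_i$. Then
\[
h^*(\PQ_G,x)=\sum_{i=1}^s h^*(\PQ_{G\langle G_i+K_{m-m_i}\rangle},x)-(s-1)\,h^*(\PQ_{G\langle K_m\rangle},x).
\]
\end{Theorem}

Nothing is assumed about how the join is attached to the rest of $G$, and \eqref{eq:OT} is the case where $G$ has no other vertices.
In that case we also express each coefficient through the factors $G_i$ alone (Corollary~\ref{cor:join}).

The next theorem describes the shape of all these polynomials.

\begin{Theorem}\label{thm:lc}
Let $H$ be a connected bipartite graph with at least one edge, and write $h^*(\Qc_H,x)=\sum_k h_kx^k$.
Then the sequence $(h_k)$ has no internal zeros, and $h_k^2\ge h_{k-1}h_{k+1}$ for all $k\geq 1$.
In particular, $h^*(\PQ_G,x)$ is log-concave and unimodal for every connected graph $G$.
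\end{Theorem}

Two cases were known.
If all vertices in one color class have degree two, this is Huh's theorem on $h$-vectors \cite{Huh15} for graphic matroids.
If each color class has a vertex adjacent to the whole other class, then even ultra log-concavity holds, by R\"ohrle and Ulirsch \cite{RU} and Thawinrak \cite{Tha}.
Unimodality of a part of the coefficient sequence is proved in \cite{GJMY}.
Our proof adapts the method that Berget, Eur, Spink and Tseng \cite{BEST} developed for matroids.

As a further application of \eqref{eq:alpha}, we prove the outerplanar conjecture of Davis and Chen (Theorem~\ref{thm:outer}).

Section~\ref{sec:pre} collects known results.
Theorems~\ref{thm:main}, \ref{thm:join} and \ref{thm:lc} are proved in Sections~\ref{sec:main}, \ref{sec:join} and \ref{sec:lc}, respectively.
Outerplanar graphs are the subject of Section~\ref{sec:outer}.

\section{Preliminaries}\label{sec:pre}

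For a lattice polytope $\Pc\subset\RR^n$ of dimension $d$, the \textit{Ehrhart series} and the $h^*$-polynomial are defined by
\[
\Ehr_\Pc(x)=1+\sum_{t\ge1}|t\Pc\cap\ZZ^n|\,x^t=\frac{h^*(\Pc,x)}{(1-x)^{d+1}}.
\]
We set $\Ehr_\emptyset(x)=1$.
Ehrhart polynomiality has the following multivariate form.

\begin{Proposition}[\cite{McM}]\label{prop:McM}
Let $\Pc_1,\dots,\Pc_n$ be nonempty lattice polytopes in the same space.
The number of lattice points in $a_1\Pc_1+\dots+a_n\Pc_n$ is a polynomial in $a\in\ZZ_{\ge0}^n$ of total degree at most $\dim(\Pc_1+\dots+\Pc_n)$.
\end{Proposition}

Let $H$ be a bipartite graph on $V=V_1\sqcup V_2$, and let $\Gamma(S)$ denote the set of neighbors of $S\subset V_1$.
By K\"onig's theorem, $\alpha_H(U)+\nu_H(U)=|U|$ for all $U\subset V$.

Suppose that $H$ is connected and has an edge, so that $\dim\Qc_H=|V|-2$, and let $V_1=[n]$.
A vector $f\in\ZZ_{\ge0}^n$ is a \textit{hypertree} if $H$ has a spanning tree with degree $f_i+1$ at each $i\in[n]$.
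An index $j$ is \textit{internally inactive} for $f$ if $f+\eb_i-\eb_j$ is a hypertree for some $i<j$.
We write $f(S)=\sum_{i\in S}f_i$.
For $S\subset[n]$, let $\mu(S)$ be $|\Gamma(S)|$ minus the number of components of $H[S\cup\Gamma(S)]$.

\begin{Proposition}[{\cite[Sections 3 and 4]{Kal}, \cite{KP}}]\label{prop:ht}
In this situation the following hold.
\begin{itemize}
\item[(a)] A vector $f\in\ZZ_{\ge0}^n$ is a hypertree if and only if $f([n])=|V_2|-1$ and $f(S)\le|\Gamma(S)|-1$ for all nonempty $S\subset[n]$.
\item[(b)] The hypertrees are the lattice points of the base polytope of the polymatroid with rank function $\mu$.
\item[(c)] The coefficient of $x^k$ in $h^*(\Qc_H,x)$ is the number of hypertrees with exactly $k$ internally inactive indices.
\end{itemize}
\end{Proposition}

Now let $M$ be a matroid with rank function $r$ on a totally ordered set.
An element $v$ is \textit{active} for a basis $B$ if there is no $w<v$ such that $B\triangle\{v,w\}$ is a basis.
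This is internal activity if $v\in B$, and external activity if $v\notin B$.

\begin{Proposition}[\cite{Crapo}]\label{prop:Crapo}
Every subset of the ground set can be written uniquely as $B\triangle J$, where $B$ is a basis and $J$ is a set of elements active for $B$.
Moreover, $r(B\triangle J)=|B\setminus J|$.
\end{Proposition}

We shall also use the following reduction to blocks.

\begin{Proposition}[{\cite[Section 3]{DC}}]\label{prop:blocks}
If $G$ is a connected graph, then $\Vol(\PQ_G)$ is the product of $\Vol(\PQ_{G'})$ over the blocks $G'$ of $G$.
\end{Proposition}

\section{Connected graphs}\label{sec:main}

This section contains the proof of Theorem~\ref{thm:main}.
For a bipartite graph $H$ on $V=V_1\sqcup V_2$, not necessarily connected, put
\[
R_H(x)=(1-x)^{|V|}\Ehr_{\Qc_H}(x),\qquad
F_H(x)=\sum_{U\subset V}(-1)^{|U|}x^{\alpha_H(U)}.
\]
We show that $R_H$ and $F_H$ satisfy the same recursion.
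The one for $R_H$ is due to Kato \cite{Kato}, who attributes its volume version to Li and Postnikov.
We give a different, short proof.

\begin{Lemma}\label{lem:R}
If $H$ has no isolated vertices and $|V_1|\ge|V_2|\ge1$, then
\[
\sum_{J\subset V_1}(-1)^{|J|}R_{H-J}(x)=0.
\]
\end{Lemma}

\begin{proof}
Let $V_1=[n]$ and $\Delta_i=\conv\{\eb_w:w\in\Gamma(\{i\})\}\subset\RR^{V_2}$.
For $a\in\ZZ_{\ge0}^n$, let $L(a)$ be the number of lattice points in $\sum_i a_i\Delta_i$, and put $|a|=\sum_i a_i$.
A point $(a,b)\in\ZZ^{V_1}\times\ZZ^{V_2}$ lies in $t\Qc_H$ exactly when $a\ge0$, $|a|=t$ and $b\in\sum_ia_i\Delta_i$.
The same applies to $H-J$, so
\[
\Ehr_{\Qc_{H-J}}(x)=\sum_{a\in\ZZ_{\ge0}^n,\ a|_J=0}L(a)x^{|a|}.
\]
By Proposition~\ref{prop:McM}, $L$ is a polynomial of degree at most $|V_2|-1<n$.
Hence each monomial $a_1^{d_1}\cdots a_n^{d_n}$ of $L$ has some $d_i=0$.
With the convention $0^0=1$, the contribution of this monomial to the alternating sum is a scalar multiple of
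\[
(1-x)^{|V_2|}\prod_{i=1}^n\Bigl((1-x)\sum_{j\ge0}j^{d_i}x^j-0^{d_i}\Bigr).
\]
A factor with $d_i=0$ vanishes, and the lemma follows.
\end{proof}

\begin{Lemma}\label{lem:F}
Under the hypotheses of Lemma~\ref{lem:R}, one also has $\sum_{J\subset V_1}(-1)^{|J|}F_{H-J}(x)=0$.
\end{Lemma}

\begin{proof}
After interchanging the sums over $J$ and $U$, only the sets $U\supset V_1$ survive. Thus
\begin{equation}\label{eq:Fsum}
\sum_{J\subset V_1}(-1)^{|J|}F_{H-J}(x)=(-1)^{|V_1|}\sum_{B\subset V_2}(-1)^{|B|}x^{\alpha_H(V_1\cup B)}.
\end{equation}
Choose a minimal nonempty set $S\subset V_1$ with $|\Gamma(S)|\le|S|$. It exists because $|V_2|\le|V_1|$.
We have $|\Gamma(S)|=|S|$.
For $|S|=1$ this holds since there are no isolated vertices, and otherwise minimality gives $|\Gamma(S)|\ge|\Gamma(S\setminus\{v\})|\ge|S|$ for $v\in S$.
By minimality and Hall's theorem, there is a perfect matching between $S$ and $\Gamma(S)$.

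An independent set $I\subset V_1\cup B$ therefore has at most $|S|$ elements in $S\cup\Gamma(S)$.
Hence the independent set $(I\setminus\Gamma(S))\cup S$ is at least as large as $I$.
It follows that $\alpha_H(V_1\cup B)$ depends only on $B\setminus\Gamma(S)$.
Since $\Gamma(S)\ne\emptyset$, the right-hand side of \eqref{eq:Fsum} is zero.
\end{proof}

The next lemma removes the cancellation in $F_H$.

\begin{Lemma}\label{lem:activity}
Let $H$ be a connected bipartite graph with at least one edge, equipped with a connected order. Then
\[
F_H(x)=(1-x)\sum_{U\in\PM_<(H)}x^{|U|/2}.
\]
\end{Lemma}

\begin{proof}
Let $A$ be the $V_1\times V_2$ matrix with independent indeterminates at the edges of $H$ and zeros elsewhere.
Let $M_H$ be the column matroid of $(\,\mathrm{Id}\mid A\,)$, with ground set $V_1\sqcup V_2$ and rank function $r$.
The submatrix of $A$ with rows $U\cap V_1$ and columns $U\cap V_2$ has rank $\nu_H(U)$.
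Hence $r(V_1\triangle U)=|V_1\setminus U|+\nu_H(U)$ for every $U\subset V$.
In particular, $V_1\triangle U$ is a basis if and only if $U\in\PM(H)$, and then the elements active for this basis are the vertices active for $U$.
K\"onig's theorem gives
\begin{equation}\label{eq:rank}
\alpha_H(U)=|U\cap V_2|+|V_1|-r(V_1\triangle U)\qquad(U\subset V).
\end{equation}

By Proposition~\ref{prop:Crapo}, every subset of $V$ is uniquely of the form $U\triangle J$, where $U\in\PM(H)$ and $J$ consists of vertices active for $U$.
For such a pair,
\begin{align*}
|(U\triangle J)\cap V_2|&=|U|/2+|(J\setminus U)\cap V_2|-|J\cap U\cap V_2|,\\
|V_1|-r(V_1\triangle U\triangle J)&=|J\cap(V_1\triangle U)|=|(J\setminus U)\cap V_1|+|J\cap U\cap V_2|.
\end{align*}
So \eqref{eq:rank} yields $\alpha_H(U\triangle J)=|U|/2+|J\setminus U|$.
As $|U|$ is even, the sets belonging to a fixed $U$ contribute
\[
x^{|U|/2}\sum_J(-1)^{|J|}x^{|J\setminus U|}
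\]
to $F_H(x)$.
This is zero if $U$ contains an active vertex.
Otherwise it is $x^{|U|/2}(1-x)^a$, where $a$ is the number of active vertices.

It remains to show that $a=1$ for $U\in\PM_<(H)$.
The smallest vertex is active.
Let $v\notin U$ be any other vertex, and let $w<v$ be a neighbor of $v$.
If $w\notin U$, then $U\cup\{v,w\}\in\PM(H)$, so $v$ is not active.
If $w\in U$, then $w$ is not active, so $U'=U\triangle\{w,w'\}\in\PM(H)$ for some $w'<w$.
Neither $v$ nor $w$ lies in $U'$.
Hence $U\triangle\{v,w'\}=U'\cup\{v,w\}$ is perfectly matchable, and again $v$ is not active.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $R_H=F_H$ for all bipartite graphs, by induction on $|V|$.
Both sides equal $1$ if $V=\emptyset$, and adding an isolated vertex multiplies both by $1-x$.
If $V\neq\emptyset$ and there is no isolated vertex, name the color classes so that $|V_1|\ge|V_2|$.
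Lemmas~\ref{lem:R} and \ref{lem:F} then express $R_H$ and $F_H$ in the same way through smaller graphs.

If $H$ is connected and has an edge, then $R_H(x)=(1-x)h^*(\Qc_H,x)$.
This proves \eqref{eq:alpha}, and Lemma~\ref{lem:activity} gives \eqref{eq:pm}.
Finally,
\[
\Vol(\Qc_H)=-F_H'(1)=\sum_{U\subset V}(-1)^{|U|}(\nu_H(U)-|U|),
\]
and $\sum_U(-1)^{|U|}|U|=0$ because $|V|\ge2$.
All of this applies to $H=D(G)$, which is connected when $G$ is.
\end{proof}

\begin{Example}\label{ex:cone}
Let $0$ be the new vertex of $G+K_1$.
Any order on $D(G+K_1)$ that begins with $0<\overline{0}$ is connected.
A member $U$ of $\PM_<(D(G+K_1))$ does not contain $0$, which is always active.
It does not contain $\overline{0}$ either, since $U\triangle\{0,\overline{0}\}$ would then have color classes of different sizes and $\overline{0}$ would be active.
Conversely, any vertex of a set in $\PM(D(G))$ can be exchanged for $0$ or $\overline{0}$.
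Hence $\PM_<(D(G+K_1))=\PM(D(G))$, and \eqref{eq:pm} becomes the formula for $G+K_1$ used in \cite{OT}.
\end{Example}

\begin{Remark}
The volume formula says that $\Vol(\Qc_H)$ is the beta invariant of $M_H$.
The use of this matroid was suggested by \cite{CHKO}, where maximum likelihood degrees of scaled independence models are identified with beta invariants.
\end{Remark}

\section{Graphs containing a join}\label{sec:join}

We now deduce Theorem~\ref{thm:join}, keeping its notation.
Let $W$ be the vertex set of $G_1+\dots+G_s$, and put
\[
H=D(G),\qquad H_0=D(G\langle K_m\rangle),\qquad H_i=D(G\langle G_i+K_{m-m_i}\rangle)\quad(1\le i\le s).
\]
These graphs have a common vertex set $V$, and $E(H)\subset E(H_i)\subset E(H_0)$.
We write subsets of $V$ as $A\cup\overline{B}$ with $A,B\subset V(G)$.

\begin{Lemma}\label{lem:uncross}
For every $U\subset V$ one has $\alpha_H(U)=\max_{1\le i\le s}\alpha_{H_i}(U)$.
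Moreover, $\alpha_{H_i}(U)=\alpha_{H_0}(U)$ for all but at most one $i$.
\end{Lemma}

\begin{proof}
Let $A\cup\overline{B}$ be independent in $H$.
If $A\cap W$ or $B\cap W$ is empty, then this set is independent in $H_0$, and hence in every $H_i$.
Otherwise, any $a\in A\cap W$ and $b\in B\cap W$ are nonadjacent in $G$, so $(A\cup B)\cap W$ lies in $V(G_i)$ for a single $i$.
In that case $A\cup\overline{B}$ is independent in $H_i$ and in no other of $H_0,\dots,H_s$.
This proves the first assertion.

Suppose that $\alpha_{H_i}(U)$ and $\alpha_{H_j}(U)$ both exceed $\alpha_{H_0}(U)$, where $i\ne j$.
Take maximum independent sets $A\cup\overline{B}$ of $H_i[U]$ and $A'\cup\overline{B'}$ of $H_j[U]$.
By the previous paragraph, $(A\cup B)\cap W\subset V(G_i)$ and $(A'\cup B')\cap W\subset V(G_j)$.
The two subsets
\[
(A\cap A')\cup\overline{B\cup B'},\qquad (A\cup A')\cup\overline{B\cap B'}
\]
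of $U$ are independent in $H$.
Since $A\cap A'$ and $B\cap B'$ do not meet $W$, they are independent in $H_0$.
Their sizes add up to $\alpha_{H_i}(U)+\alpha_{H_j}(U)>2\alpha_{H_0}(U)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Since $\alpha_{H_i}(U)\geq\alpha_{H_0}(U)$, Lemma~\ref{lem:uncross} gives
\[
x^{\alpha_H(U)}=\sum_{i=1}^sx^{\alpha_{H_i}(U)}-(s-1)x^{\alpha_{H_0}(U)}.
\]
Multiply by $(-1)^{|U|}/(1-x)$, sum over $U\subset V$, and apply \eqref{eq:alpha}.
\end{proof}

Below, a binomial coefficient with negative lower index is zero.

\begin{Corollary}\label{cor:join}
Let $G=G_1+\dots+G_s$ with $s\ge2$ and all $m_i\ge1$.
The coefficient of $x^k$ in $h^*(\PQ_G,x)$ is
\[
\binom{m-1}{k}^2-\sum_{i=1}^s\ \sum_{\substack{A,B\subset V(G_i)\\ \alpha_{D(G_i)}(A\cup\overline{B})>k}}
\binom{m-m_i-1}{k-|A|}\binom{m-m_i-1}{k-|B|}.
\]
\end{Corollary}

\begin{proof}
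Fix $i$ and put $q=m-m_i$.
By \eqref{eq:alpha}, the coefficient of $x^k$ in $h^*(\PQ_{G_i+K_q},x)$ is the sum of $(-1)^{|U|}$ over the sets $U$ with $\alpha_{H_i}(U)\le k$.
Write $U=A\cup A'\cup\overline{B\cup B'}$ with $A,B\subset V(G_i)$ and $A',B'\subset V(K_q)$. Then
\[
\alpha_{H_i}(U)=\max\{\alpha_{D(G_i)}(A\cup\overline{B}),\ |A|+|A'|,\ |B|+|B'|\}.
\]
Sum over $A'$ and $B'$, using $\sum_{j\le t}(-1)^j\binom{q}{j}=(-1)^t\binom{q-1}{t}$.
The coefficient becomes the sum of $\binom{q-1}{k-|A|}\binom{q-1}{k-|B|}$ over the pairs with $\alpha_{D(G_i)}(A\cup\overline{B})\le k$.
By Vandermonde's identity, the same sum over all pairs is $\binom{m-1}{k}^2$.
Substitution in \eqref{eq:OT} completes the proof.
\end{proof}

\section{Log-concavity}\label{sec:lc}

In this section we prove Theorem~\ref{thm:lc} by writing the coefficients $h_k$ as intersection numbers.
Let $V_1=[n]$.
By Proposition~\ref{prop:ht}(c), $h_k=0$ for $k\ge n$, so we may assume $n\ge2$.

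Let $\Pc\subset\RR^n$ be the base polytope of $\mu$.
For $t\in\ZZ_{\ge0}$, let $\Pc_t=\Pc+t\conv\{-\eb_1,\dots,-\eb_n\}$.
For a permutation $\sigma$ of $[n]$, define $f^\sigma\in\ZZ^n$ by
\[
f^\sigma_{\sigma(i)}=\mu(\{\sigma(1),\dots,\sigma(i)\})-\mu(\{\sigma(1),\dots,\sigma(i-1)\}).
\]
We use three standard properties of integral base polytopes; see \cite[Chapter~4]{Mur}.
\begin{itemize}
\item[(P1)] Every linear form $\sum_i c_ip_i$ with $c_{\sigma(1)}>\dots>c_{\sigma(n)}$ attains its maximum on $\Pc$ at $f^\sigma$.
Hence it attains its maximum on $\Pc_t$ at $f^\sigma-t\eb_{\sigma(n)}$.
\item[(P2)] If $f,f'\in\Pc\cap\ZZ^n$ and $f_i<f'_i$, then there is $j$ with $f_j>f'_j$ and $f+\eb_i-\eb_j\in\Pc$.
\item[(P3)] Every lattice point of $\Pc_t$ is a sum of lattice points of its two Minkowski summands.
\end{itemize}

The first lemma is a form of the lattice point description of the interior polynomial in \cite{CF,BKP}. We include its proof.

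\begin{Lemma}\label{lem:count}
For all $t\in\ZZ_{\ge0}$,
\[
|\Pc_t\cap\ZZ^n|=\sum_{k=0}^{n-1}h_k\binom{t+n-1-k}{n-1-k}.
\]
\end{Lemma}

\begin{proof}
By (P3), the lattice points of $\Pc_t$ are the vectors $p=f-a$, where $f$ is a hypertree and $a\in\ZZ_{\ge0}^n$ has coordinate sum $t$.
Fix such a $p$.
The lexicographically largest hypertree $f\ge p$ satisfies $f_j=p_j$ at each internally inactive index $j$, since otherwise some $f+\eb_i-\eb_j$ with $i<j$ would be a larger one.

No other hypertree $f\ge p$ has this property.
Indeed, let $f'\ge p$ be a lexicographically larger hypertree, and let $i$ be the first index at which $f$ and $f'$ differ.
The index $j$ given by (P2) is larger than $i$.
So it is internally inactive for $f$, while $f_j>f'_j\ge p_j$.

Thus each $p$ is uniquely of the form $f-a$ with $a$ vanishing at the internally inactive indices of $f$.
Now count the vectors $a$ and apply Proposition~\ref{prop:ht}(c).
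\end{proof}

Let $T=(\CC^*)^n$, with coordinates $y_1,\dots,y_n$, and denote the weight of the character $y_i$ by $u_i$.
The \textit{permutohedral variety} $X$ is a smooth projective toric variety with dense torus $T/\CC^*$.
It is covered by charts $X_\sigma\cong\CC^{n-1}$, one for each permutation $\sigma$, with coordinates $y_{\sigma(i)}/y_{\sigma(i+1)}$ for $1\le i<n$.
The $T$-fixed points are the origins $o_\sigma$ of the charts, and the tangent weights at $o_\sigma$ are $u_{\sigma(i)}-u_{\sigma(i+1)}$.
The map $y\mapsto[y_1:\dots:y_n]$ extends to a birational morphism $X\to\PP^{n-1}$, which sends $o_\sigma$ to $[\eb_{\sigma(n)}]$.
Let $\beta$ be the first Chern class of the pullback of $\Oc(1)$.
This line bundle has weight $-u_{\sigma(n)}$ at $o_\sigma$.

For $i\in[n]$, let $W_i\subset\CC^{V_2}$ be the span of the vectors $\eb_v-\eb_w$ with $v,w\in\Gamma(\{i\})$.
Then $\dim\sum_{i\in S}W_i=\mu(S)$.
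Let $W=W_1\oplus\dots\oplus W_n$ be the external direct sum, on which $y\in T$ acts by scaling $W_i$ by $y_i$.
Let $L$ be the kernel of the summation map $\pi:W\to\CC^{V_2}$.
The bundles in the next lemma are analogues of the tautological bundles of \cite{BEST}.

\begin{Lemma}\label{lem:bundle}
There is a $T$-stable subbundle $\Sc\subset X\times W$ whose fiber over the class of $y\in T$ is $yL$.
In the fiber of the quotient $\Fc=(X\times W)/\Sc$ at $o_\sigma$, the weights are $u_1,\dots,u_n$ with multiplicities $f^\sigma_1,\dots,f^\sigma_n$.
\end{Lemma}

\begin{proof}
Fix $\sigma$, and list bases of $W_{\sigma(1)},\dots,W_{\sigma(n)}$ one after another.
For a listed vector $b\in W_i$, put $y_b=y_i$.
Call $b$ a \textit{pivot} if $\pi(b)$ is not in the span of the images of the earlier vectors.
Exactly $f^\sigma_i$ pivots lie in $W_i$.

If $b$ is not a pivot, write $\pi(b)=\sum_{b'}c_{b,b'}\pi(b')$, where $b'$ runs over the earlier pivots.
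As $b$ ranges over the non-pivots, the vectors
\[
b-\sum_{b'}c_{b,b'}\frac{y_{b'}}{y_b}\,b'
\]
form a basis of $yL$.
Each ratio $y_{b'}/y_b$ occurring here is a monomial with nonnegative exponents in the coordinates of $X_\sigma$.
Hence these vectors are regular on $X_\sigma$, and together with the pivots they form a basis of $W$ at every point of $X_\sigma$.
They therefore span a subbundle over $X_\sigma$.

These subbundles agree and are $T$-stable over the dense torus, so they glue to a $T$-stable subbundle over $X$.
The pivots give a basis of weight vectors of the fiber of $\Fc$ at $o_\sigma$.
\end{proof}

\begin{Lemma}\label{lem:chern}
For $0\le k\le n-1$, one has $h_k=\int_Xc_k(\Fc)\,\beta^{n-1-k}$.
\end{Lemma}

\begin{proof}
By (P1), the normal fan of $\Pc_t$ is refined by the unimodular fan of the braid arrangement.
Brion's formula \cite{Brion}, taken with respect to this refinement, reads
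\[
\sum_{p\in\Pc_t\cap\ZZ^n}z^p=\sum_\sigma\frac{z^{f^\sigma}z_{\sigma(n)}^{-t}}{\prod_{i=1}^{n-1}(1-z_{\sigma(i+1)}/z_{\sigma(i)})}.
\]
Following \cite{BEST}, substitute $z_i=1+u_i$.
The right-hand side becomes $\prod_{i=1}^n(1+u_i)$ times
\begin{equation}\label{eq:loc}
\sum_\sigma\frac{(1+u_{\sigma(n)})^{-t-1}\prod_{i=1}^n(1+u_i)^{f^\sigma_i}}{\prod_{i=1}^{n-1}(u_{\sigma(i)}-u_{\sigma(i+1)})}.
\end{equation}
By Lemma~\ref{lem:bundle}, the numerator is the restriction to $o_\sigma$ of the equivariant version of the class $(1-\beta)^{-t-1}c(\Fc)$.
The denominator is the product of the tangent weights at $o_\sigma$.
By the localization formula \cite{AB}, applied in each degree, \eqref{eq:loc} is the equivariant integral of this class over $X$.
So it is a power series in $u_1,\dots,u_n$ whose constant term is the ordinary integral.
Comparing constant terms, we obtain
\[
|\Pc_t\cap\ZZ^n|=\int_X\frac{c(\Fc)}{(1-\beta)^{t+1}}
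=\sum_{k=0}^{n-1}\binom{t+n-1-k}{n-1-k}\int_Xc_k(\Fc)\,\beta^{n-1-k}.
\]
These binomial coefficients are linearly independent polynomials in $t$, so Lemma~\ref{lem:count} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Let $\ell=\dim L$, and let $Y\subset X\times\PP(W\oplus\CC)$ be the bundle of lines in $\Sc\oplus\Oc_X$.
It is an irreducible projective variety of dimension $n-1+\ell$.
Let $\delta$ be the pullback to $Y$ of the hyperplane class of $\PP(W\oplus\CC)$.
The pushforward of $\delta^{\ell+k}$ to $X$ is the degree $k$ part of the Segre class $c(\Sc)^{-1}=c(\Fc)$; see \cite[Chapter~3]{Ful}.
Hence Lemma~\ref{lem:chern} gives
\[
h_k=\int_Y\delta^{\ell+k}\beta^{n-1-k}.
\]
The map $Y\to\PP^{n-1}\times\PP(W\oplus\CC)$ is birational onto its image, so the $h_k$ are the multidegrees of this image.
The multidegrees of an irreducible subvariety of a product of two projective spaces form a log-concave sequence without internal zeros \cite[Theorem~21]{Huh12}.
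\end{proof}

\begin{Remark}
Log-concavity cannot be strengthened to real-rootedness, even for joins.
Let $h(x)=h^*(\PQ_{K_{2,n-2}},x)$.
By \cite[Section~4]{OT}, the polynomial $h(x)+2x$ is divisible by $(x+1)^{n-4}$.
For $n\ge8$, it follows that $-1$ is a multiple root of $h''$ but not a root of $h'$.
This is impossible if $h$ is real-rooted.
\end{Remark}

\section{Outerplanar graphs}\label{sec:outer}

A graph is \textit{outerplanar} if it has a plane drawing with all vertices on the unbounded face.
The bounded faces of such a drawing correspond to the chordless cycles.
A $2$-connected outerplanar graph consists of an \textit{outer cycle} through all vertices, together with noncrossing chords.
Up to notation, the following formula is the one that Davis and Chen proved for a subclass and conjectured in general \cite[Section~3]{DC}.

\begin{Theorem}\label{thm:outer}
Let $G$ be a connected outerplanar graph with $n$ vertices whose chordless cycles have lengths $\ell_1,\dots,\ell_q$. Then
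\[
\Vol(\PQ_G)=2^{\,n-q-1}\,\ell_1\cdots\ell_q.
\]
\end{Theorem}

We first study \eqref{eq:alpha} along an edge $e=\{u,v\}$ of an arbitrary connected graph $G$.
Let $H=D(G)$ and $V^\circ=V(H)\setminus\{u,v,\overline{u},\overline{v}\}$.
For $U\subset V^\circ$ and $S\subset\{u,v\}$, put
\[
r_U(S)=\nu_H(U\cup S)-\nu_H(U),\qquad \overline{r}_U(S)=\nu_H(U\cup\overline{S})-\nu_H(U).
\]
Each of these is the rank function of a matroid on $\{u,v\}$, namely a minor of a transversal matroid.
Such a rank function has \textit{type $0$} if it is identically zero, and \textit{type $1$} if it equals $1$ on all nonempty sets.
In every other case the matroid has a coloop.
We say that $U$ has \textit{type $(i,j)$} if $r_U$ has type $i$ and $\overline{r}_U$ has type $j$.

Let $a$, $b$ and $c$ be the sums of $(-1)^{|U|}$ over the sets $U\subset V^\circ$ of types $(0,0)$, $(0,1)$ and $(1,1)$, respectively.
The automorphism $w\leftrightarrow\overline{w}$ of $H$ shows that the sum for type $(1,0)$ is also $b$.

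\begin{Lemma}\label{lem:types}
With this notation, $\Vol(\PQ_G)=2a-2b+c$.
\end{Lemma}

\begin{proof}
No independent set of $H$ meets both $\{u,v\}$ and $\{\overline{u},\overline{v}\}$.
Together with K\"onig's theorem, this gives
\[
\alpha_H(U\cup S\cup\overline{S'})=\alpha_H(U)+\max\{|S|-r_U(S),\ |S'|-\overline{r}_U(S')\}
\]
for $U\subset V^\circ$ and $S,S'\subset\{u,v\}$.
For a rank function $r$ on $\{u,v\}$, let $\varphi_k(r)$ be the sum of $(-1)^{|S|}$ over the sets $S$ with $|S|-r(S)\le k$.
Then \eqref{eq:alpha} becomes
\[
h^*(\PQ_G,x)=\sum_{U\subset V^\circ}(-1)^{|U|}x^{\alpha_H(U)}\sum_{k\ge0}\varphi_k(r_U)\varphi_k(\overline{r}_U)x^k.
\]
The sequence $(\varphi_k(r))_{k\geq 0}$ is $(1,-1,0,\dots)$ for type $0$ and $(-1,0,0,\dots)$ for type $1$.
It is zero if there is a coloop, since adding a coloop to $S$ does not change $|S|-r(S)$.
Now put $x=1$.
\end{proof}

\begin{Lemma}\label{lem:glue}
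Suppose that $G$ is the union of connected graphs $G_1$ and $G_2$ whose intersection consists of the edge $e$ and its two ends.
If $c=0$ for both $(G_1,e)$ and $(G_2,e)$, then
\[
\Vol(\PQ_G)=\tfrac12\Vol(\PQ_{G_1})\Vol(\PQ_{G_2}).
\]
\end{Lemma}

\begin{proof}
Write $U\subset V^\circ$ as $U_1\sqcup U_2$, with $U_i$ in $D(G_i)$.
No edge of $H$ joins $U_1$ to $U_2$, so
\[
r_U(S)=\max\{r_{U_1}(S_1)+r_{U_2}(S_2):S=S_1\sqcup S_2\}.
\]
A coloop of $r_{U_1}$ or $r_{U_2}$ is thus a coloop of $r_U$.
If both have type $1$, then $r_U(\{u,v\})=2$, and again $r_U$ has a coloop.
If one has type $0$, then $r_U$ equals the other.
The same holds for $\overline{r}_U$.
Denoting the sums for $(G_i,e)$ by $a_i,b_i,c_i$, we obtain
\[
a=a_1a_2,\qquad b=a_1b_2+a_2b_1,\qquad c=a_1c_2+a_2c_1+2b_1b_2.
\]
For $c_1=c_2=0$ this gives $2a-2b+c=2(a_1-b_1)(a_2-b_2)$.
The claim follows from Lemma~\ref{lem:types}.
\end{proof}

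\begin{Lemma}\label{lem:vanish}
Let $G$ be a $2$-connected outerplanar graph, and let $e$ be an edge of its outer cycle.
Then no set $U\subset V^\circ$ has type $(1,1)$. In particular, $c=0$.
\end{Lemma}

\begin{proof}
Suppose that $U$ has type $(1,1)$.
Let $A\cup\overline{B}$ be the set of vertices of $U$ that are missed by some maximum matching of $H[U]$.
By K\"onig's theorem, every maximum matching covers all vertices of a minimum vertex cover.
Hence $A\cup\overline{B}$ is independent in $H$.
Thus $A$ and $B$ are disjoint subsets of $V(G)\setminus\{u,v\}$, and
\begin{equation}\label{eq:anti}
\mbox{no edge of $G$ meets both $A$ and $B$.}
\end{equation}

Fix a maximum matching $M$ of $H[U]$.
Since $r_U(\{u\})=1$, there is an $M$-augmenting path in $H[U\cup\{u\}]$ starting at $u$.
Likewise there is one in $H[U\cup\{v\}]$ starting at $v$.
These two paths meet, because $r_U(\{u,v\})=1$.
Every barred vertex on either path belongs to $\overline{B}$: switching $M$ along the part of the path from that vertex to the last vertex gives a maximum matching of $H[U]$ that misses it.
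The union of the two paths connects $u$ to $v$, and each of its edges has an end in $\overline{B}$.
Forgetting the bars and shortening the resulting walk, we obtain a path $P_B$ from $u$ to $v$ in $G$ all of whose edges meet $B$.
In the same way, $\overline{r}_U$ yields a path $P_A$ from $u$ to $v$ in $G$ all of whose edges meet $A$.

Label the vertices $u=1,2,\dots,n=v$ along the outer cycle.
Let $w_A$ and $w_B$ be the second vertices of $P_A$ and $P_B$.
Then $w_A\in A$ and $w_B\in B$, and by symmetry we may assume $1<w_B<w_A<n$.
No edge crosses the chord $\{1,w_A\}$, and $P_B$ does not return to $1$.
Hence $P_B$ passes through $w_A$.
An edge of $P_B$ at $w_A$ meets both $A$ and $B$, contradicting \eqref{eq:anti}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
The formula holds for $K_1$ and $K_2$, and its right-hand side is multiplicative over blocks.
By Proposition~\ref{prop:blocks}, we may assume that $G$ is $2$-connected.
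We use induction on the number of chords.

\medskip
\noindent
{\bf Case 1} ($G$ is the cycle $C_n$){\bf .}
Cycles are treated in \cite{DC}; here is a direct count.
Let $f\in\ZZ_{\ge0}^n$ have coordinate sum $n-1$.
We claim that $f$ is a hypertree of $D(C_n)$ if and only if $f(I)\le|I|+1$ for every arc $I$ of the cycle.
Necessity is clear from Proposition~\ref{prop:ht}(a).
Conversely, let $S$ be nonempty and regard $\Gamma(S)$ as a subset of the cycle.
If it is the whole cycle, then $f(S)\le n-1=|\Gamma(S)|-1$.
Otherwise each maximal arc $J$ of $\Gamma(S)$ has its two ends outside $S$.
So $f(S\cap J)\le|J|-1$, and summation over $J$ proves the claim.

Subtracting $1$ from each entry of a hypertree, we get exactly the vectors in $\{-1,0,1\}^n$ with sum $-1$ in which no two entries $+1$ are cyclically consecutive once the zeros are removed.
The support of such a vector has odd size $2j+1$, and each such support carries $2j+1$ sign patterns.
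Hence
\[
\Vol(\PQ_{C_n})=\sum_{j\ge0}(2j+1)\binom{n}{2j+1}=n2^{n-2}.
\]

\medskip
\noindent
{\bf Case 2} ($G$ has a chord $e$){\bf .}
The chord divides $G$ into $2$-connected outerplanar graphs $G_1$ and $G_2$, each having fewer chords and having $e$ on its outer cycle.
Their numbers of vertices satisfy $n_1+n_2=n+2$, and every chordless cycle of $G$ lies in exactly one of them.
By Lemmas~\ref{lem:glue} and \ref{lem:vanish} and the induction hypothesis,
\[
\Vol(\PQ_G)=\tfrac12\cdot2^{\,n_1+n_2-q-2}\,\ell_1\cdots\ell_q=2^{\,n-q-1}\,\ell_1\cdots\ell_q.\qedhere
\]
\end{proof}

\begin{Example}
Let $G$ be the house graph, obtained by gluing a square and a triangle along an edge.
It is not a join, but the square is an induced join of two edgeless graphs.
Adding either diagonal of the square gives a triangulated pentagon, whose polytope has normalized volume $54$ by Theorem~\ref{thm:outer}.
Adding both gives $K_4$ with a triangle attached along an edge, for which the volume is $60$ by \cite{DJP}.
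Theorem~\ref{thm:join} gives $\Vol(\PQ_G)=54+54-60=48$.
This agrees with the value $2^2\cdot3\cdot4$ from Theorem~\ref{thm:outer}.
\end{Example}

\end{document}
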